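\documentclass{amsart}

\usepackage[margin=60pt]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Qbinom[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\title{Andrews--Gordon type identities with parity restrictions and general boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dousse and Jang proved Stanton type identities for partitions which satisfy Gordon's frequency conditions and whose odd (or even) parts have even multiplicities. Their multisums have linear terms $c_1s_1+\dots+c_ks_k$ taken from two-parameter families with $|c_i|\le 2$. We evaluate these multisums as explicit finite sums of products for every integer vector $c$ whose entries have the same parity and satisfy $c_i\le c_{i+2}$. For odd $k$ the identities contain an additional free parameter. On the partition side, we replace the two initial conditions of Dousse and Jang by a system of linear inequalities of arbitrary length. We also obtain the binomial extensions and the Bailey pair proofs that they asked for.
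\end{abstract}

\maketitle

\section{Introduction}

In this paper, partitions may have parts equal to $0$. We identify a partition with its \emph{frequency sequence} $f=(f_0,f_1,\dots)$, in which $f_i$ is the multiplicity of the part $i$. We write $|f|=\sum_i if_i$ for its weight, $\#f=\sum_i f_i$ for its length, and $o(f)$ for the number of indices $i$ such that $f_i$ is odd.

Let $0<|q|<1$. Following \cite{GR}, we put $(z;q)_\infty=\prod_{i\ge0}(1-zq^i)$ and $(z;q)_n=(z;q)_\infty/(zq^n;q)_\infty$ for $n\in\Z$, so that $1/(q;q)_n=0$ when $n<0$. Several arguments indicate a product of such symbols, and $\Qbinom{n}{m}{q}$ is the Gaussian polynomial.

The starting point of the subject is the following generalisation of the Rogers--Ramanujan identities.

\begin{thm}[Gordon \cite{Go}, Andrews \cite{A74}]
For $0\le r\le k$, the partitions with $f_0=0$, $f_1\le k-r$ and $f_i+f_{i+1}\le k$ for all $i$ have generating function
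\[
\sum_{s_1\ge\dots\ge s_k\ge0}\frac{q^{s_1^2+\dots+s_k^2+s_{k-r+1}+\dots+s_k}}{(q;q)_{s_1-s_2}\cdots(q;q)_{s_{k-1}-s_k}(q;q)_{s_k}}
=\frac{(q^{k+1-r},q^{k+2+r},q^{2k+3};q^{2k+3})_\infty}{(q;q)_\infty}.
\]
\end{thm}

Other linear terms in the exponent can lead to sums of products. Garrett, Ismail and Stanton \cite{GIS} treated all integral linear terms for $k=1$, and Berkovich and Paule \cite{BP1,BP2} treated $-Ms_1$ and $-M(s_1+\dots+s_k)$. Stanton \cite{St} inserted $-s_1-\dots-s_j$ for $j+r\le k$, and also found versions with binomial coefficients on the product side. Recently, Berkovich and Dhar \cite{BD} gave a formula for the linear term $-M_1s_1-\dots-M_ks_k$ with $M_1\ge\dots\ge M_k\ge0$, as a limit of a polynomial identity whose proof is announced there.

Andrews \cite{A10} added to Gordon's conditions the requirement that all odd parts, or all even parts, have even multiplicity. His results were completed by Kur\c sung\"oz \cite{Ku} and by Kim and Yee \cite{KY}. A companion identity with a modified summand was found by Hao, Niu, Sang and Shi \cite{HNSS}. The multisums of \cite{A10,Ku,KY} are instances of
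\begin{equation}\label{eq:S}
S(c;t):=\sum_{s_1\ge\dots\ge s_k\ge0}\frac{q^{s_1^2+\dots+s_k^2+c_1s_1+\dots+c_ks_k}\;t^{s_1-s_2+s_3-\dots\pm s_k}}{(q^2;q^2)_{s_1-s_2}\cdots(q^2;q^2)_{s_{k-1}-s_k}(q^2;q^2)_{s_k}},\qquad S(c):=S(c;1),
\end{equation}
where $k\ge1$ and $c\in\Z^k$. The corresponding products are
\begin{equation}\label{eq:Theta}
\Theta_m:=(q^m,q^{2k+4-m},q^{2k+4};q^{2k+4})_\infty=\sum_{\ell\in\Z}(-1)^\ell q^{(k+2)(\ell^2-\ell)+m\ell},
\end{equation}
where the equality is Jacobi's triple product identity. They satisfy $\Theta_{2k+4-m}=\Theta_m$ and $\Theta_{-m}=-q^{-m}\Theta_m$.

Using Warnaar's particle motion \cite{Wa}, as developed in \cite{DJK1,DJJ}, Dousse and Jang proved the parity analogue of Stanton's theorem.

\begin{thm}[Dousse--Jang {\cite[Theorems 1.11--1.13]{DJ}}]\label{thm:DJ}
Let $j,a,r$ be non-negative integers.
\begin{enumerate}
\item[(a)] Suppose that $j+r\le k$, and let
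$c=(\underbrace{-1,\dots,-1}_{j},\underbrace{1,-1,1,\dots}_{k-r-j},\underbrace{1,\dots,1}_{r})$.
The partitions with $f_i+f_{i+1}\le k$ for all $i$, $f_0\le j$, $2f_0+f_1\le k-r+j$, and $f_i$ even for odd $i$, have generating function
\[
S(c)=\frac{(-q^2;q^2)_\infty}{(q^2;q^2)_\infty}\sum_{i=0}^j\Theta_{2\lfloor (k+2-r+j-2i)/2\rfloor}.
\]
\item[(b)] Suppose that $2a+r\le k$, and let
$c=(\underbrace{0,-2,\dots,0,-2}_{2a},0,\dots,0,\underbrace{2,0,2,\dots}_{r})$.
The partitions with $f_i+f_{i+1}\le k$ for all $i$, $f_0\le 2a$, $2f_0+f_1\le k-r+2a$, and $f_i$ even for even $i$, have generating function
\[
S(c)=\frac{(-q^3;q^2)_\infty}{(q^2;q^2)_\infty}\sum_{i=0}^a\left(\Theta_{k+1+2a-2\lfloor r/2\rfloor-4i}+q\,\Theta_{k+1+2a-2\lceil r/2\rceil-4i}\right).
\]
\end{enumerate}
\end{thm}

Part (b) merges two theorems of \cite{DJ}, namely the cases $r=2b$ and $r=2b-1$. The value $b=0$ allowed in the second one only restates cases with $r=0$. Part (a) implies an identity of Chern, Li, Stanton, Xue and Yee \cite{CLSXY} related to Ariki--Koike algebras, which Kanade and Lovejoy \cite{KL} had reproved with Bailey pairs.

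\medskip

Our aim is to extend both equalities of Theorem \ref{thm:DJ} from these finitely many vectors $c$ to infinite families, for each $k$. The appropriate hypothesis compares entries of $c$ which are two places apart.

\begin{defn}
A vector $c\in\Z^k$ is \emph{admissible} if all its entries have the same parity and $c_i\le c_{i+2}$ for $1\le i\le k-2$.
\end{defn}

Every vector in Theorem \ref{thm:DJ} is admissible. The coefficients of the products will come from the following polynomials. Let $\mu=(\mu_1,\dots,\mu_n)$ be a vector of non-negative integers with $\mu_i\ge\mu_{i+2}$ for $1\le i\le n-2$, and put $p=q^{-2}$. Define
\begin{equation}\label{eq:D}
D_\mu(x,y):=\sum_{\nu}(pxy)^{|\nu|}\,(-1/y;p)_{\nu_1}\prod_{i=1}^n p^{(\mu_i-\nu_i)(\nu_{i+1}+\nu_{i+2})}\Qbinom{\mu_i-\nu_{i+2}}{\nu_i-\nu_{i+2}}{p}.
\end{equation}
Here $\nu_{n+1}=\nu_{n+2}=0$, the sum is over the integer vectors $\nu$ with $\nu_{i+2}\le\nu_i\le\mu_i$ for $1\le i\le n$, and $|\nu|=\nu_1+\dots+\nu_n$. Also $(-1/y;p)_{\nu_1}$ is the finite product $\prod_{0\le l<\nu_1}(1+p^l/y)$. Thus $D_\mu$ is a polynomial in $x$, $y$ and $p$ with non-negative integer coefficients. Our main result is the following.

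\begin{thm}\label{thm:main}
Let $c\in\Z^k$ be admissible. Choose an integer $h\ge1$ of the same parity as the $c_i$ with $h\ge\max_i c_i$, and set $\mu_i=(h-c_i)/2$. Define polynomials $R_n$ in $q^{\pm1}$ and $t$, almost all zero, by
\[
\sum_{n\ge0}R_nz^n=(q^2z;q^2)_{h-1}\,D_\mu(q^{h+1}tz,\,q^{h+1}t^{-1}z).
\]
Suppose that $t=1$, or that $k$ is odd and $t$ is any complex number. Then
\begin{equation}\label{eq:main}
S(c;t)=\frac{(-q^{h+1}t;q^2)_\infty}{(q^2;q^2)_\infty}\sum_{n\ge0}R_n\,\Theta_{c_1+\dots+c_k+k+h+1+2n}.
\end{equation}
\end{thm}

By the symmetries of $\Theta_m$, the right-hand side collapses to at most $\lfloor k/2\rfloor+1$ products. As an illustration, for all $k\ge2$ and $M\ge0$, the choice $h=1$ gives
\[
S(1,1-2M,1,\dots,1)=\frac{(-q^2;q^2)_\infty}{(q^2;q^2)_\infty}\sum_{n=0}^Mq^{2n}\Qbinom{M}{n}{q^{-2}}\Theta_{2k+2-2M+4n}.
\]
The inequalities $c_i\le c_{i+2}$ cannot simply be dropped from the theorem; see Remark \ref{rem:sharp}.

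Theorem \ref{thm:main} also covers the multisums without parity restrictions. Take $k=2K+1$, $t=0$ and $c=(0,-2M_1,0,-2M_2,\dots,-2M_K,0)$. Then $S(c;0)$ is the $K$-fold Andrews--Gordon sum in base $q^2$ with linear term $-M_1s_1-\dots-M_Ks_K$. It is therefore evaluated for all integers $M_1\ge\dots\ge M_K$ of arbitrary signs, whereas \cite{BD} assumes $M_K\ge0$. In the other direction, for odd $k$ one can sum over $s_1,s_3,\dots$ and express $S(c;t)$ through finitely many sums of this kind. For even $k$, doing so leaves an extra Pochhammer symbol in the denominator.

\medskip

We now turn to the partition side. For $n\ge1$, let
\begin{equation}\label{eq:rho}
\rho_n(f):=\max_{0\le i<n}\Bigl(2(f_0+\dots+f_{i-1})+(n-i)f_i+(n-i-1)f_{i+1}\Bigr).
\end{equation}
The first two of these statistics, $\rho_1=f_0$ and $\rho_2=2f_0+f_1$, are those bounded in Theorem \ref{thm:DJ}. The next one is $\rho_3=\max(3f_0+2f_1,\,2f_0+2f_1+f_2)$. We may bound any number of them.

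\begin{thm}\label{thm:part}
Let $\varepsilon\in\{0,1\}$, let $d\ge1$, and let $b=(b_1,\dots,b_d)$ be a vector of non-negative integers. Let $\mathcal Z^\varepsilon_{b,k}$ be the set of frequency sequences such that
\begin{itemize}
\item $f_i+f_{i+1}\le k$ for all $i\ge0$,
\item $\rho_n(f)\le b_n$ for $1\le n\le d$,
\item $f_i$ is even whenever $i\not\equiv\varepsilon\pmod2$.
\end{itemize}
For $m\ge0$, let $L_m$ be the least integer congruent to $\varepsilon m$ modulo $2$ which is at least
\[
\varphi_m:=\max(0,\;m-b_1,\;2m-b_2,\;\dots,\;dm-b_d).
\]
Let $u\in\Z$ and $c_m=L_m-L_{m-1}+u-1$ for $1\le m\le k$. Then $c$ is admissible, and
\[
\sum_{f\in\mathcal Z^\varepsilon_{b,k}}q^{|f|+u\,\#f}\,t^{o(f)}=S(c;t).
\]
In particular, if $t=1$ or $k$ is odd, this generating function is the sum of products \eqref{eq:main}.
\end{thm}

The factor $q^{u\,\#f}$ amounts to adding $u$ to every part. The partitions of Theorem \ref{thm:DJ} are the case $d=2$, $u=0$, $t=1$, with $(\varepsilon;b)=(0;j,k-r+j)$ in (a) and $(\varepsilon;b)=(1;2a,k-r+2a)$ in (b).

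\begin{exam}
Let $k=2$, $\varepsilon=0$, $b=(1,2,3)$ and $u=0$. The boundary conditions reduce to $f_1=0$ and $2f_0+f_2\le3$, and $c=(-1,3)$. With $h=3$ we have $\mu=(2,0)$ and
\[
D_\mu(q^4z,q^4z)=1+(1+q^2)z+(q^2+q^4+q^6)z^2+(q^6+q^8)z^3+q^{12}z^4.
\]
After collecting the products, we obtain
\[
\sum_{f\in\mathcal Z^0_{b,2}}q^{|f|}=S(-1,3)=\frac{(-q^4;q^2)_\infty}{(q^2;q^2)_\infty}\Bigl((1+q^2)(q^2,q^6,q^8;q^8)_\infty+(q^4,q^4,q^8;q^8)_\infty\Bigr)=2+2q^2+3q^4+6q^6+\cdots.
\]
\end{exam}

Dousse and Jang asked for binomial extensions of their identities \cite[Problem 6.3]{DJ}, and for proofs of these identities by Bailey pairs \cite[Problem 6.4]{DJ}. The Bailey lattice behind Theorem \ref{thm:main} provides such proofs, and the same Bailey pairs give the following extensions.

\begin{thm}\label{thm:binom}
With the parameters and the vector $c$ of Theorem \ref{thm:DJ}(a),
\begin{equation}\label{eq:bina}
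\sum_{s_1\ge\dots\ge s_k\ge0}\frac{q^{\sum_i(s_i^2+c_is_i)}\prod_{i=1}^{j-1}(1+q^{2s_i})}{(q^2;q^2)_{s_1-s_2}\cdots(q^2;q^2)_{s_k}}
=\frac{(-q^2;q^2)_\infty}{(q^2;q^2)_\infty}\sum_{i=0}^j\binom ji\Theta_{2\lfloor (k+2-r+j-2i)/2\rfloor}.
\end{equation}
With the parameters and the vector $c$ of Theorem \ref{thm:DJ}(b),
\begin{multline}\label{eq:binb}
\sum_{s_1\ge\dots\ge s_k\ge0}\frac{q^{\sum_i(s_i^2+c_is_i)}\prod_{i=1}^{a-1}(1+q^{2s_{2i}+2s_{2i+2}})}{(q^2;q^2)_{s_1-s_2}\cdots(q^2;q^2)_{s_k}}\\
=\frac{(-q^3;q^2)_\infty}{(q^2;q^2)_\infty}\sum_{i=0}^a\binom ai\left(\Theta_{k+1+2a-2\lfloor r/2\rfloor-4i}+q\,\Theta_{k+1+2a-2\lceil r/2\rceil-4i}\right).
\end{multline}
\end{thm}

Identity \eqref{eq:binb} is close to known results. When $k-r$ is odd, summing over $s_1,s_3,\dots$ turns it into \cite[Theorem 3.1]{St} for odd $k$, and into \cite[Theorem 1.11]{DJJ} for even $k$.

\medskip

In Section \ref{sec:lattice}, we establish a Bailey lattice which handles all admissible vectors at once. Theorems \ref{thm:main}, \ref{thm:part} and \ref{thm:binom} are proved in Sections \ref{sec:main}, \ref{sec:part} and \ref{sec:binom}, respectively. The last of these sections also contains the Bailey pair proof of the $q$-series identities in Theorem \ref{thm:DJ}. Section \ref{sec:open} lists some remaining questions.

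\section{A Bailey lattice with alternating parameters}\label{sec:lattice}

From now on, $Q=q^2=1/p$ and $(z)_n$ stands for $(z;Q)_n$. For a function $F$ on the non-negative integers, define
\[
(T_vF)(N):=\sum_{m=0}^N\frac{v^mQ^{\binom m2}}{(Q)_{N-m}}F(m),\qquad \langle F\rangle:=(Q)_\infty\lim_{N\to\infty}F(N).
\]
If $F$ is bounded, then so is $T_vF$, and dominated convergence gives $\langle T_vF\rangle=\sum_{m\ge0}v^mQ^{\binom m2}F(m)$. Let $\delta(m)=\delta_{m,0}$ and $E(m)=1/(Q)_m$. Then $E=T_v\delta$ for every $v$, and for $t\ne0$,
\begin{equation}\label{eq:Sop}
S(c;t)=\langle T_{u_1}\cdots T_{u_k}E\rangle,\qquad\text{where } u_i=q^{c_i+1}t^{(-1)^{i-1}}.
\end{equation}

We use two classical identities. In both, a term containing $1/(Q)_n$ with $n<0$ is zero.

\begin{lem}
Let $r\in\Z$. If $A=uvQ^r$, then
\begin{equation}\label{eq:chu}
\sum_{m=r}^N\frac{v^mQ^{\binom m2}}{(Q)_{N-m}}\cdot\frac{(-uQ^r)_{m-r}(AQ^m)_\infty}{(Q)_{m-r}}=v^rQ^{\binom r2}\,\frac{(-vQ^r)_{N-r}(AQ^N)_\infty}{(Q)_{N-r}}.
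\end{equation}
For all integers $e\ge0$ and $m$,
\begin{equation}\label{eq:newton}
\frac{Q^{-em}}{(Q)_{m-r}}=\sum_{l=0}^e\Qbinom elp p^{(e-l)r}\frac{Q^{-lm}}{(Q)_{m-r-l}}.
\end{equation}
\end{lem}

\begin{proof}
In \eqref{eq:chu}, the substitution $(m,N,u,v)\mapsto(m+r,N+r,uQ^{-r},vQ^{-r})$ reduces us to $r=0$. That case is the $q$-Chu--Vandermonde sum \cite[(II.7)]{GR} in the form
\[
\sum_{m=0}^N\Qbinom NmQ v^mQ^{\binom m2}\frac{(-u)_m}{(uv)_m}=\frac{(-v)_N}{(uv)_N}.
\]
For \eqref{eq:newton}, Pascal's rule and induction on $e$ give $z^e=\sum_l\Qbinom elp(z-1)(z-p)\cdots(z-p^{l-1})$. If $m\ge r$, put $z=p^{m-r}$. The product then equals $Q^{-l(m-r)}(Q)_{m-r}/(Q)_{m-r-l}$, which gives the claim. If $m<r$, both sides vanish.
\end{proof}

Given non-zero $x$ and $y$, we write $w_i=x$ for odd $i$ and $w_i=y$ for even $i$. Given also $\mu$ as in \eqref{eq:D}, we write $U_i=T_{w_iQ^{-\mu_i}}$. The next proposition is the key step.

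\begin{prop}\label{prop:key}
Let $g(m)=(-w_{n+1})_m(xyQ^m)_\infty/(Q)_m$. Then
\[
\langle U_1\cdots U_n\,g\rangle=(-x)_\infty D_\mu(x,y).
\]
\end{prop}

\begin{proof}
For a vector $\nu$ as in \eqref{eq:D}, put $r_i=\nu_i+\nu_{i+1}$, $v_i=w_iQ^{-\nu_i}$, and
\[
g_i(m)=\frac{(-w_iQ^{\nu_{i+1}})_{m-r_i}(xyQ^m)_\infty}{(Q)_{m-r_i}}.
\]
The function $g_i$ depends only on $\nu_i$ and $\nu_{i+1}$, and $g_{n+1}=g$.

Fix $\nu_{i+1}$ and $\nu_{i+2}$. We claim that
\begin{equation}\label{eq:step}
U_ig_{i+1}=\sum_{\nu_i=\nu_{i+2}}^{\mu_i}\Qbinom{\mu_i-\nu_{i+2}}{\nu_i-\nu_{i+2}}{p}p^{(\mu_i-\nu_i)r_{i+1}}\,(-w_{i+1}Q^{\nu_{i+2}})_{\nu_i-\nu_{i+2}}\,v_i^{r_i}Q^{\binom{r_i}2}\,g_i.
\end{equation}
The hypothesis on $\mu$ ensures that $e:=\mu_i-\nu_{i+2}\ge0$. So we may apply \eqref{eq:newton} with $r=r_{i+1}$ and $l=\nu_i-\nu_{i+2}$. Since $r_{i+1}+l=r_i$, this gives
\[
\frac{w_i^mQ^{-\mu_im}}{(Q)_{m-r_{i+1}}}=\sum_{\nu_i}\Qbinom{\mu_i-\nu_{i+2}}{\nu_i-\nu_{i+2}}{p}p^{(\mu_i-\nu_i)r_{i+1}}\frac{v_i^m}{(Q)_{m-r_i}}.
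\]
For $m\ge r_i$ we also have
\[
(-w_{i+1}Q^{\nu_{i+2}})_{m-r_{i+1}}=(-w_{i+1}Q^{\nu_{i+2}})_{\nu_i-\nu_{i+2}}\,(-v_{i+1}Q^{r_i})_{m-r_i}.
\]
As $v_iv_{i+1}Q^{r_i}=xy$, the sum over $m$ can now be evaluated by \eqref{eq:chu} with $(u,v,r,A)=(v_{i+1},v_i,r_i,xy)$. The result is $v_i^{r_i}Q^{\binom{r_i}2}g_i$, because $v_iQ^{r_i}=w_iQ^{\nu_{i+1}}$. This proves \eqref{eq:step}.

Apply \eqref{eq:step} for $i=n,n-1,\dots,1$, and note that $\langle g_1\rangle=(-xQ^{\nu_2})_\infty$. The Pochhammer symbols in \eqref{eq:step} telescope to $(-y)_{\nu_1}$ over odd $i$ and to $(-x)_{\nu_2}$ over even $i$. The latter combines with $\langle g_1\rangle$ into $(-x)_\infty$. Finally, $\binom{r_i}2-\nu_ir_i=\binom{\nu_{i+1}}2-\binom{\nu_i}2-\nu_i$, so that
\[
(-y)_{\nu_1}\prod_{i=1}^nv_i^{r_i}Q^{\binom{r_i}2}=(-y)_{\nu_1}\,y^{-\nu_1}Q^{-\binom{\nu_1}2}(pxy)^{|\nu|}=(-1/y;p)_{\nu_1}(pxy)^{|\nu|}.
\]
The resulting sum over $\nu$ is $(-x)_\infty D_\mu(x,y)$.
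\end{proof}

\begin{remark}
Suppose that $\mu_i=0$ for all odd $i$. Then $D_\mu$ is a generating polynomial of the supernomial coefficients of Schilling and Warnaar \cite{SW}, up to normalisation. In this case Proposition \ref{prop:key} is a form of the moment formula of Delaunay and Jouhet \cite{DeJ} for the Cohen--Lenstra measure, and the repeated use of \eqref{eq:newton} is modelled on their expansion of monomials. The general case couples two such structures, carried by the odd and by the even positions.
\end{remark}

We work with bilateral Bailey pairs, as in \cite{BMS,DJK2}. Let $h\ge0$ be an integer. Let $(\alpha_\ell)_{\ell\in\Z}$ be an absolutely summable sequence with $\alpha_\ell=0$ for $-h<\ell<0$. Define
\[
B^h_u[\alpha_\ell](m):=(-u)_m\sum_{\ell\in\Z}\frac{\alpha_\ell}{(Q)_{m-\ell}(Q)_{m+\ell+h}}\qquad(m\ge0).
\]
If $\alpha_\ell\ne0$, then $\max(\ell,-\ell-h)\ge0$. Hence, for such an $\ell$, summing the corresponding term over $m\ge0$ is the same as summing it over $m\ge\ell$. We use this twice below.

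The first use gives a well-known limiting case of Bailey's lemma.

\begin{lem}\label{lem:bailey}
If $uv=Q^{h+1}$ and $-u\notin Q^{\Z}$, then
\[
T_vB^h_u[\alpha_\ell]=B^h_v\Bigl[v^\ell Q^{\binom\ell2}\frac{(-u)_\ell}{(-v)_\ell}\,\alpha_\ell\Bigr].
\]
\end{lem}

\begin{proof}
Use \eqref{eq:chu} with $r=\ell$ and $A=Q^{h+1+\ell}$. Here $(AQ^m)_\infty=(Q)_\infty/(Q)_{m+\ell+h}$ and $(-uQ^\ell)_{m-\ell}=(-u)_m/(-u)_\ell$.
\end{proof}

The second use gives our Bailey lattice. In the language of \cite{AAB,DJK2}, it lowers the parameter of the Bailey pair by an arbitrary power of $Q$ at each step.

\begin{thm}\label{thm:lattice}
Let $n\ge0$, let $\mu$ be as in \eqref{eq:D}, and suppose that $xy=Q^{h+1}$ and $-x\notin Q^{\Z}$. Then
\[
\bigl\langle U_1\cdots U_nB^h_{w_{n+1}}[\alpha_\ell]\bigr\rangle=\frac{(-x)_\infty}{(Q)_\infty}\sum_{\ell\in\Z}\alpha_\ell\,Q^{n\binom\ell2}\bigl(w_1\cdots w_nQ^{-|\mu|}\bigr)^\ell\,\frac{(-w_{n+1})_\ell}{(-x)_\ell}\,D_\mu(xQ^\ell,yQ^\ell).
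\]
\end{thm}

\begin{proof}
For $n=0$, this is dominated convergence. For $n\ge1$, the left-hand side is the absolutely convergent sum
\[
\sum_{\ell}\alpha_\ell\sum_{s_1\ge\dots\ge s_n\ge\ell}\frac{\prod_iw_i^{s_i}Q^{\binom{s_i}2-\mu_is_i}}{(Q)_{s_1-s_2}\cdots(Q)_{s_{n-1}-s_n}}\cdot\frac{(-w_{n+1})_{s_n}(Q^{s_n+\ell+h+1})_\infty}{(Q)_{s_n-\ell}\,(Q)_\infty}.
\]
Replace each $s_i$ by $s_i+\ell$. The inner sum becomes $Q^{n\binom\ell2}(w_1\cdots w_nQ^{-|\mu|})^\ell(-w_{n+1})_\ell/(Q)_\infty$ times the sum evaluated in Proposition \ref{prop:key}, with $(xQ^\ell,yQ^\ell)$ in place of $(x,y)$. We conclude using $(-xQ^\ell)_\infty=(-x)_\infty/(-x)_\ell$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We need the unit Bailey pair in bilateral form.

\begin{lem}\label{lem:unit}
For $h\ge1$ and every $u$, we have $\delta=B^h_u\bigl[(-1)^\ell Q^{\binom\ell2}(Q^{\ell+1})_{h-1}\bigr]$.
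\end{lem}

\begin{proof}
The sequence vanishes for $-h<\ell<0$, as required. At $m=0$, only $\ell=0$ and $\ell=-h$ contribute. They give $1/(1-Q^h)$ and $-Q^h/(1-Q^h)$, whose sum is $1$.

Let $m\ge1$. The factor $(Q^{\ell+1})_{h-1}$ is a linear combination of the $Q^{e\ell}$ with $0\le e\le h-1$. By the finite $q$-binomial theorem, with summation index $m+\ell+h$, the sum
\[
\sum_\ell\frac{(-1)^\ell Q^{\binom\ell2+e\ell}}{(Q)_{m-\ell}(Q)_{m+\ell+h}}
\]
is a multiple of $(Q^{e-m-h})_{2m+h}$. This product is zero, since $e-m-h\le0\le e+m-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $x=q^{h+1}t$ and $y=q^{h+1}/t$. Suppose first that $t\ne0$ and $-x\notin Q^\Z$, which is the case when $t=1$.

Admissibility of $c$ means that the $\mu_i$ are integers with $\mu_i\ge\mu_{i+2}$, and they are non-negative by the choice of $h$. Append $\mu_{k+1}=0$, which does not change $D_\mu$. In \eqref{eq:Sop} we have $u_i=w_iQ^{-\mu_i}$, so $S(c;t)=\langle U_1\cdots U_{k+1}\delta\rangle$. Lemma \ref{lem:unit} and Theorem \ref{thm:lattice} with $n=k+1$ give
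\[
S(c;t)=\frac{(-x)_\infty}{(Q)_\infty}\sum_{\ell\in\Z}(-1)^\ell Q^{(k+2)\binom\ell2}\bigl(w_1\cdots w_{k+1}Q^{-|\mu|}\bigr)^\ell\frac{(-w_{k+2})_\ell}{(-x)_\ell}(Q^{\ell+1})_{h-1}D_\mu(xQ^\ell,yQ^\ell).
\]
If $k$ is odd or $t=1$, then $w_{k+2}=x$ and
\[
w_1\cdots w_{k+1}Q^{-|\mu|}=q^{(h+1)(k+1)-2|\mu|}=q^{c_1+\dots+c_k+k+h+1}.
\]
Moreover, $(Q^{\ell+1})_{h-1}D_\mu(xQ^\ell,yQ^\ell)=\sum_nR_nq^{2n\ell}$. Summing over $\ell$ with \eqref{eq:Theta} yields \eqref{eq:main}.

Both sides of \eqref{eq:main} are entire functions of $t$. For odd $k$, the excluded values of $t$ therefore follow by continuity.
\end{proof}

\begin{remark}\label{rem:sharp}
The vector $c=(2,0,0)$ has even entries but is not admissible. Summing over $s_1$ and $s_3$ by the $q$-binomial theorem gives
\[
S(2,0,0;t)=(-qt;q^2)_\infty\sum_{s\ge0}\frac{q^{2s^2+2s}}{(q^2;q^2)_s\,(1+tq^{2s+1})}.
\]
This is non-zero at every point $t=-q^{-2s-1}$. For even $h$, the product $(-q^{h+1}t;q^2)_\infty$ vanishes at almost all of these points. Hence no formula of the shape \eqref{eq:main}, with coefficients polynomial in $t$, holds for this vector.
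\end{remark}

\section{Particle motion and proof of Theorem \ref{thm:part}}\label{sec:part}

Lemma \ref{lem:remove} below is the inverse of the particle motion bijection of \cite{Wa,DJK1,DJJ}. The compatibility of this bijection with parity conditions is due to Dousse and Jang \cite{DJ}. We reprove these facts in coordinates suited to the new ingredient, Proposition \ref{prop:rho}.

Let $H(f)=\max_i(f_i+f_{i+1})$. Fix $m\ge1$. Put $f_{-1}=\tau_{-1}(f)=0$ and
\[
\tau_i(f):=(i+1)m-f_i-2(f_0+\dots+f_{i-1})\qquad(i\ge0).
\]
Then $\tau_i(f)\to\infty$, and
\begin{equation}\label{eq:tau}
\tau_{i+1}(f)-\tau_i(f)=m-f_i-f_{i+1}\qquad(i\ge-1).
\end{equation}
So $H(f)\le m$ if and only if $\tau(f)$ is non-decreasing. In that case, $H(f)=m$ if and only if some value is repeated in $(\tau_i(f))_{i\ge0}$.

\begin{defn}
Suppose that $H(f)=m\ge1$, and let $v\ge0$ be minimal with $f_v+f_{v+1}=m$. The \emph{first particle} of $f$ has \emph{size} $m$ and \emph{rigging} $\lambda=\tau_v(f)\ge0$. Removing it leaves the sequence $g=(f_0,\dots,f_{v-1},f_{v+2},f_{v+3},\dots)$.
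\end{defn}

The rigging is thus the smallest repeated value of $(\tau_i(f))_{i\ge0}$. Computing $\tau(g)$ with the same $m$, we find
\begin{equation}\label{eq:delete}
\tau_i(g)=\tau_i(f)\quad(i<v),\qquad\tau_v(f)=\tau_{v+1}(f)=\lambda,\qquad\tau_i(g)=\tau_{i+2}(f)\quad(i\ge v).
\end{equation}
In words, removing the particle deletes two copies of $\lambda$ from $\tau(f)$.

\begin{lem}\label{lem:remove}
The map $f\mapsto(\lambda,g)$ is a bijection from the sequences with $H(f)=m$ to the pairs $(\lambda,g)$ such that $\lambda\ge0$ and either $H(g)<m$, or $H(g)=m$ and the first particle of $g$ has rigging at least $\lambda$. Moreover:
\begin{enumerate}
\item $\#f=\#g+m$ and $|f|=|g|+2\,\#g+\lambda$;
\item $f$ satisfies the parity condition of Theorem \ref{thm:part} if and only if $g$ does and $\lambda\equiv\varepsilon m\pmod2$. In that case, $o(f)-o(g)$ is $1$ for odd $m$ and $0$ for even $m$.
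\end{enumerate}
\end{lem}

\begin{proof}
The condition on $(\lambda,g)$ says that $\tau(g)$ is non-decreasing and that $(\tau_i(g))_{i\ge0}$ repeats no value smaller than $\lambda$. By \eqref{eq:delete}, it holds for the image of $f$, and $v$ is the least index $i\ge0$ with $\tau_i(g)\ge\lambda$.

Conversely, given such a pair, define $v$ in this way, so that $\tau_{v-1}(g)\le\lambda\le\tau_v(g)$. The requirement $\tau_v(f)=\lambda$ forces the two inserted entries to be
\[
f_v=g_v+\tau_v(g)-\lambda,\qquad f_{v+1}=m-f_v.
\]
By \eqref{eq:tau}, we have $g_v\le f_v\le m-g_{v-1}$, so both entries are non-negative. The resulting $f$ satisfies \eqref{eq:delete}. Hence $H(f)=m$, and the first repetition in $(\tau_i(f))_{i\ge0}$ is at $v$. This proves bijectivity.

Next,
\[
|f|-|g|=vf_v+(v+1)f_{v+1}+2\sum_{i\ge v}g_i=(v+1)m-f_v-2\sum_{i<v}f_i+2\,\#g=\lambda+2\,\#g,
\]
which gives (1). It also shows that $\lambda\equiv vf_v+(v+1)f_{v+1}\pmod2$. So among $f_v$ and $f_{v+1}$, the entry with odd index has the parity of $\lambda$, and the entry with even index has the parity of $\lambda+m$. All other entries move by $0$ or $2$ places. This gives (2).
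\end{proof}

Removing particles until nothing is left, we obtain a bijection between frequency sequences and finite lists $(m_1,\lambda_1),\dots,(m_N,\lambda_N)$. These lists satisfy $m_1\ge\dots\ge m_N\ge1$ and $\lambda_i\ge0$, with $\lambda_i\le\lambda_{i+1}$ whenever $m_i=m_{i+1}$. The statistics \eqref{eq:rho} have a simple expression in terms of the list.

\begin{prop}\label{prop:rho}
For all $n\ge1$,
\[
\rho_n(f)=\max(0,\;nm_1-\lambda_1,\;\dots,\;nm_N-\lambda_N).
\]
\end{prop}

\begin{proof}
Since $\rho_n$ vanishes on the zero sequence, it suffices to show that $\rho_n(f)=\max(\rho_n(g),nm-\lambda)$ in the notation above. For $0\le i<n$, let
\[
e_i(f)=\tau_i(f)+(n-1-i)\bigl(\tau_{i+1}(f)-\tau_i(f)\bigr).
\]
By \eqref{eq:tau}, the $i$th expression in \eqref{eq:rho} equals $nm-e_i(f)$, and similarly for $g$. We must therefore prove that
\begin{equation}\label{eq:min}
\min_ie_i(f)=\min\Bigl(\lambda,\min_ie_i(g)\Bigr).
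\end{equation}

Suppose first that $n\le v$. The numbers $e_i$ involve only $\tau_0,\dots,\tau_{n-1}$, so $e_i(f)=e_i(g)$ for all $i$ by \eqref{eq:delete}. Also $e_{n-1}(f)=\tau_{n-1}(f)\le\lambda$. Thus \eqref{eq:min} holds.

Now suppose that $n>v$. For $i\le v-2$, we again have $e_i(f)=e_i(g)$. For $i\ge v-1$, both $e_i(f)$ and $e_i(g)$ are at least $\lambda$. Indeed, for either sequence, $e_i\ge\tau_i\ge\lambda$ if $i\ge v$, and $e_{v-1}\ge\tau_v\ge\lambda$ because $n-v\ge1$. Finally, $e_v(f)=\lambda$. So \eqref{eq:min} holds in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:part}]
By Proposition \ref{prop:rho}, the conditions $\rho_n(f)\le b_n$ for $1\le n\le d$ hold if and only if $\lambda_i\ge\varphi_{m_i}$ for all $i$. Together with Lemma \ref{lem:remove}(2), this shows that $f\in\mathcal Z^\varepsilon_{b,k}$ if and only if all particles have size at most $k$ and each particle of size $m$ has its rigging in $\{L_m,L_m+2,L_m+4,\dots\}$.

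Let $s_m$ be the number of particles of size at least $m$. By Lemma \ref{lem:remove},
\[
\#f=\sum_ms_m,\qquad o(f)=s_1-s_2+s_3-\cdots,\qquad|f|=\sum_i\bigl(2(i-1)m_i+\lambda_i\bigr)=\sum_m(s_m^2-s_m)+\sum_i\lambda_i.
\]
The riggings of the particles of size $m$ form an arbitrary multiset of $s_m-s_{m+1}$ allowed values. They contribute $q^{L_m(s_m-s_{m+1})}/(Q)_{s_m-s_{m+1}}$. Since $L_0=0$, we have $\sum_mL_m(s_m-s_{m+1})=\sum_m(L_m-L_{m-1})s_m$. The generating function is therefore $S(c;t)$.

It remains to check that $c$ is admissible. The integer sequence $\psi_m=\varphi_m-\varepsilon m$ is convex, so its differences $\Delta_m=\psi_m-\psi_{m-1}$ are non-decreasing. We have $L_m=\varepsilon m+2\lceil\psi_m/2\rceil$, and hence
\[
c_m=2\gamma_m+\varepsilon+u-1,\qquad\text{where }\gamma_m=\lceil\psi_m/2\rceil-\lceil\psi_{m-1}/2\rceil\in\{\lfloor\Delta_m/2\rfloor,\lceil\Delta_m/2\rceil\}.
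\]
In particular, all the $c_m$ have the same parity. If $\Delta_m<\Delta_{m+2}$, then
\[
\gamma_m\le\lceil\Delta_m/2\rceil\le\lfloor\Delta_{m+2}/2\rfloor\le\gamma_{m+2}.
\]
Otherwise $\Delta_m=\Delta_{m+1}=\Delta_{m+2}$. Then $\psi_{m+2}-\psi_m=\psi_{m+1}-\psi_{m-1}=2\Delta_m$, and so $\gamma_{m+2}=\gamma_m$.
\end{proof}

\begin{remark}
Let $0\le2a\le k$ and $j=k-a$. A combinatorial proof of
\[
S(\underbrace{-1,\dots,-1}_{j},1,\dots,1)-S(\underbrace{-1,\dots,-1}_{j-1},1,\dots,1)=S(\underbrace{1,-1,\dots,1,-1}_{2a},1,\dots,1)
\]
is requested in \cite[Problem 6.1]{DJ}. One follows from the case $d=2$ of the bijection. The left-hand side counts $\mathcal Z^0_{(j,2j),k}\setminus\mathcal Z^0_{(j-1,2j-2),k}$, where the boundary condition is $2f_0+f_1=2j$. On this set, $f_0+f_1\le k$ is equivalent to $f_1\le2a$. Every even $f_1\le 2a$ determines $f_0=j-f_1/2\ge0$. Erasing the parts $0$ is thus a weight-preserving bijection onto $\mathcal Z^0_{(0,2a),k}$, which is counted by the right-hand side.
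\end{remark}

\section{Proof of Theorem \ref{thm:binom} and a Bailey pair proof of Theorem \ref{thm:DJ}}\label{sec:binom}

We first account for the last $r$ entries of $c$. Let
\[
F_r:=T_Q^{\,r}E,\qquad G_r:=\underbrace{T_{q^3}T_qT_{q^3}\cdots}_{r}E,\qquad\kappa_\ell:=\frac{q^{(2\lfloor r/2\rfloor+1)\ell}+q^{1+(2\lceil r/2\rceil+1)\ell}}{1+q}.
\]

\begin{lem}\label{lem:seed}
We have $F_r=B^0_Q\bigl[(-1)^\ell q^{(r+2)\ell^2+r\ell}\bigr]$ and $G_r=B^0_q\bigl[(-1)^\ell q^{(r+2)\ell^2}\kappa_\ell\bigr]$.
\end{lem}

\begin{proof}
We use a standard symmetry argument (see \cite{Pa,ASW}). Suppose that $Q^\ell\alpha_\ell$ changes sign under $\ell\mapsto-1-\ell$. Then
\begin{equation}\label{eq:lower}
B^1_u[\alpha_\ell](m)-B^0_u[\alpha_\ell](m)=(-u)_mQ^{m+1}\sum_\ell\frac{Q^\ell\alpha_\ell}{(Q)_{m-\ell}(Q)_{m+\ell+1}}=0.
\end{equation}
By Lemma \ref{lem:unit}, $\delta=B^1_u[(-1)^\ell q^{\ell^2-\ell}]$ for every $u$.

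We have $F_r=T_Q^{\,r+1}\delta$. By Lemma \ref{lem:bailey} with $h=1$ and $u=v=Q$, each $T_Q$ multiplies $\alpha_\ell$ by $q^{\ell^2+\ell}$. So $F_r=B^1_Q[(-1)^\ell q^{(r+2)\ell^2+r\ell}]$, and \eqref{eq:lower} applies.

Similarly, $T_qG_r=T_qT_{q^3}T_q\cdots\delta$, with $r+2$ alternating operators. By Lemma \ref{lem:bailey} with $h=1$ and $\{u,v\}=\{q,q^3\}$, the operators $T_q$ and $T_{q^3}$ multiply $\alpha_\ell$ by
\[
q^{\ell^2}\frac{1+q^{2\ell+1}}{1+q}\qquad\text{and}\qquad q^{\ell^2+2\ell}\frac{1+q}{1+q^{2\ell+1}},
\]
respectively. Hence $T_qG_r=B^1_q[\alpha_\ell]$ with $\alpha_\ell=(-1)^\ell q^{(r+3)\ell^2}\kappa_\ell$. Now $Q^\ell\alpha_\ell$ equals $(-1)^\ell q^{(r+3)(\ell^2+\ell)}$ for even $r$, and this quantity times $(q^{-\ell}+q^{\ell+1})/(1+q)$ for odd $r$. So \eqref{eq:lower} applies again. Using Lemma \ref{lem:bailey} with $h=0$ and $u=v=q$, we get
\[
T_qG_r=B^0_q[\alpha_\ell]=T_qB^0_q[q^{-\ell^2}\alpha_\ell].
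\]
The operator $T_q$ is triangular with non-zero diagonal, hence injective, and the formula for $G_r$ follows.
\end{proof}

In the setting of Theorem \ref{thm:DJ}(a) and \eqref{eq:bina}, we may assume that $k-r-j$ is even. Otherwise, replacing $r$ by $r+1$ changes neither $c$ nor the product side.

Put $n=k-r$. Let $P_j(z)=\sum_{i=0}^jz^{2i-j}$ for Theorem \ref{thm:DJ}, and $P_j(z)=(z+z^{-1})^j$ for Theorem \ref{thm:binom}. By \eqref{eq:Theta}, we have $\sum_\ell(-1)^\ell q^{(k+2)\ell^2+e\ell}=\Theta_{k+2-e}$. So for both theorems, it is enough to show that the first multisum equals
\begin{equation}\label{eq:goala}
\frac{(-Q)_\infty}{(Q)_\infty}\sum_{\ell\in\Z}(-1)^\ell q^{(k+2)\ell^2+r\ell}P_j(q^\ell),
\end{equation}
and that the second one equals
\begin{equation}\label{eq:goalb}
\frac{(-q)_\infty}{(Q)_\infty}\sum_{\ell\in\Z}(-1)^\ell q^{(k+2)\ell^2}\kappa_\ell\,P_a(Q^\ell).
\end{equation}

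\begin{proof}[Proof of the $q$-series identities in Theorem \ref{thm:DJ}]
Suppose that $\mu$ has the entry $1$ in the first $e$ odd positions, or in the first $e$ even positions, and $0$ elsewhere. Then \eqref{eq:D} reduces to
\[
D_\mu(x,y)=1+\eta\sum_{i=1}^e(pxy)^i,
\]
where $\eta=1+1/y$ in the first case and $\eta=1$ in the second.

For (a), apply Theorem \ref{thm:lattice} to $F_r$ with $h=0$. Take $w_i=1$ for $i\equiv j\pmod2$ and $w_i=Q$ otherwise. Take $\mu_i=1$ for $i=j-1,j-3,\dots$ and $\mu_i=0$ otherwise. Then $w_{n+1}=Q$, the left-hand side is $S(c)$, and $w_1\cdots w_nQ^{-|\mu|}=q^{n-j}$. We claim that
\[
(-x)_\infty\frac{(-Q)_\ell}{(-x)_\ell}D_\mu(xQ^\ell,yQ^\ell)=(-Q)_\infty\sum_{i=0}^jQ^{i\ell}.
\]
If $j$ is even, then $(x,y)=(Q,1)$ and $D_\mu(xQ^\ell,yQ^\ell)=1+(1+Q^{-\ell})(Q^{2\ell}+Q^{4\ell}+\dots+Q^{j\ell})$. If $j$ is odd, then $(x,y)=(1,Q)$ and $D_\mu(xQ^\ell,yQ^\ell)=1+Q^{2\ell}+\dots+Q^{(j-1)\ell}$, while the preceding factors equal $(-Q)_\infty(1+Q^\ell)$. The claim holds in both cases, and it gives \eqref{eq:goala}.

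For (b), apply Theorem \ref{thm:lattice} to $G_r$ with $h=0$ and $x=y=q$. Take $\mu_i=1$ for $i=2,4,\dots,2a$ and $\mu_i=0$ otherwise. Then $Q^{-|\mu|\ell}D_\mu(qQ^\ell,qQ^\ell)=P_a(Q^\ell)$, which gives \eqref{eq:goalb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:binom}]
We start with \eqref{eq:bina}. Let $\omega_\ell=q^\ell+q^{-\ell}$. Since $(-Q)_\ell=(-1)_\ell(1+Q^\ell)/2$, Lemma \ref{lem:bailey} gives
\[
T_1B^0_Q[\alpha_\ell]=B^0_1\bigl[\tfrac12q^{\ell^2}\omega_\ell\,\alpha_\ell\bigr],\qquad T_QB^0_1[\alpha_\ell]=B^0_Q\bigl[2q^{\ell^2}\omega_\ell^{-1}\alpha_\ell\bigr].
\]
For the same reason, $(1+Q^N)B^0_1[\alpha_\ell](N)=2B^0_Q[\alpha_\ell](N)$. Define $(WF)(N)=(1+Q^N)(T_1F)(N)$. Then
\[
WB^0_Q[\alpha_\ell]=B^0_Q[q^{\ell^2}\omega_\ell\,\alpha_\ell],\qquad T_QT_1B^0_Q[\alpha_\ell]=B^0_Q[q^{2\ell^2}\alpha_\ell].
\]
The left-hand side of \eqref{eq:bina} is $\langle W^j(T_QT_1)^{(n-j)/2}F_r\rangle$, because the factor $1+Q^N$ in the leftmost $W$ tends to $1$. By Lemma \ref{lem:seed} and the case $n=0$ of Theorem \ref{thm:lattice}, this equals \eqref{eq:goala}.

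For \eqref{eq:binb}, we use the mechanism behind Stanton's binomial identities \cite{St}, in the form
\begin{equation}\label{eq:stanton}
\sum_{m=0}^N\frac{Q^{m^2}(Q^{-m}+Q^N)}{(Q)_{N-m}}\phi_\ell(m)=Q^{\ell^2}(Q^\ell+Q^{-\ell})\phi_\ell(N),\qquad\text{where }\phi_\ell(m)=\frac1{(Q)_{m-\ell}(Q)_{m+\ell}}.
\end{equation}
To prove it, we may assume that $\ell\ge0$. Put $\pi_m=\prod_{i=1}^m(1+vQ^{-i})$. Lemma \ref{lem:bailey} with $h=0$ and $u=Q/v$ reads
\[
\sum_{m=0}^N\frac{Q^{m^2}\pi_m}{(Q)_{N-m}}\phi_\ell(m)=Q^{\ell^2}\pi_\ell\,\frac{(-v)_N}{(-v)_\ell}\,\phi_\ell(N).
\]
We have $\pi_m=1+v\frac{Q^{-m}-1}{1-Q}+O(v^2)$ and $(-v)_N=1+v\frac{1-Q^N}{1-Q}+O(v^2)$. Adding $1-Q$ times the coefficient of $v^1$ to $1+Q^N$ times the coefficient of $v^0$ gives \eqref{eq:stanton}.

Now define
\[
(VF)(N)=\sum_{0\le m\le m'\le N}\frac{q^{m'^2+m^2}(Q^{-m}+Q^N)}{(Q)_{N-m'}(Q)_{m'-m}}F(m)=(-q)_N\sum_{m=0}^N\frac{Q^{m^2}(Q^{-m}+Q^N)}{(Q)_{N-m}}\cdot\frac{F(m)}{(-q)_m}.
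\]
The second equality is \eqref{eq:chu} with $u=0$ and $v=q$. By \eqref{eq:stanton} and Lemma \ref{lem:bailey},
\[
VB^0_q[\alpha_\ell]=B^0_q\bigl[q^{2\ell^2}(Q^\ell+Q^{-\ell})\alpha_\ell\bigr],\qquad T_qB^0_q[\alpha_\ell]=B^0_q[q^{\ell^2}\alpha_\ell].
\]
The left-hand side of \eqref{eq:binb} is $\langle V^aT_q^{\,n-2a}G_r\rangle$. By Lemma \ref{lem:seed}, it equals \eqref{eq:goalb}.
\end{proof}

\begin{remark}
The operators $W$ and $T_QT_1$ act diagonally on $\alpha$, so they may be applied in any order without changing the product side. The same holds for $V$ and $T_q$. As in \cite{St}, the binomial factors can therefore be moved to other summation variables.
\end{remark}

\section{Open problems}\label{sec:open}

Remark \ref{rem:sharp} concerns the dependence on $t$, and does not settle what happens at $t=1$.

\begin{problem}
Determine all $c\in\Z^k$ for which $S(c)$ is a linear combination over $\mathbb Q(q)$ of products of the type appearing in \eqref{eq:main}.
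\end{problem}

The vectors produced by Theorem \ref{thm:part} satisfy $c_i\le c_{i+1}+2$, so they do not exhaust the admissible ones.

\begin{problem}
For every admissible $c$, find explicit conditions on frequency sequences whose generating function is $S(c)$.
\end{problem}

Finally, our proof of Theorem \ref{thm:main} is analytic, although $D_\mu$ has non-negative coefficients.

\begin{problem}
Find a combinatorial proof of Proposition \ref{prop:key}, and an analogue of Theorem \ref{thm:main} for partitions with bounded largest part.
\end{problem}

\end{document}
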